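# Budget-Balanced VCG Auctions Across Supply Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

An auction for a supply network should make truthful bidding a dominant strategy, leave no participant worse off, need no subsidy, and realize almost all of the gains from trade. Trade reduction achieves this on a chain in which every agent performs one fixed operation. The VCG mechanism also handles firms that choose among markets or act in several at once, but its deficit can be as large as the entire gain from trade.

In this paper we remove the deficit of VCG, on every bid profile and without randomization, by subtracting from its objective a fee that is announced before the bids. For every feasibility constraint we determine the least such fee exactly: it is the expected cost of keeping an allocation feasible while its participants leave in random order. In acyclic networks with free disposal and capped marginal values, each market can post its own closed-form tariff. The resulting mechanism allows arbitrary complementarities and any number of bidders, and it loses $O(\sqrt q)$ for each market that trades $q$ units. This rate is optimal for VCG mechanisms with fees. For single-minded agents we also extend the guarantee of trade reduction, unchanged, from chains to all unit-to-unit networks.

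## 1. Introduction

A mill can grind wheat or rye, and it sells to bakers who need several ingredients at once. An automated marketplace for this industry has to decide all of the trades together, using costs and values that only the firms know.

Four properties are wanted of such a marketplace. *Incentive Compatibility (IC):* truthful bidding is a dominant strategy. *Individual Rationality (IR):* a truthful agent never has negative utility. *Budget Balance (BB):* on every bid profile, the mechanism collects at least as much as it pays. *Efficiency:* the gain from trade, which is total value minus total cost, is maximal. The four are incompatible (Myerson & Satterthwaite, 1983), so one keeps the first three and tries to lose little efficiency.

Babaioff and Nisan (2004) did this for a linear supply chain. Their mechanism extends the trade reduction auction of McAfee (1992), and it keeps a fraction $(l-1)/l$ of the optimal gain when $l$ units can be traded efficiently. They left two challenges:

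- **General Topology:** replace the chain by an arbitrary acyclic network of unit-to-unit conversions.
- **Multi-Minded Agents:** let an agent bid, exclusively or not, in several markets.

The second challenge is the harder one. Trade reduction discards marginal agents and uses their bids as prices. An agent who would be discarded from one market has a reason to hide that option and enter another.

The extensions of trade reduction to richer networks keep one private number per agent. They cover production from several inputs (Babaioff & Walsh, 2005), spatially distributed markets (Babaioff, Nisan, & Pavlov, 2009), general single-value domains (Gonen, Gonen, & Pavlov, 2007), and multi-sided markets with exact budget balance (Gonen & Segal-Halevi, 2020). Mechanisms for multi-parameter traders have required a single kind of good (Feldman & Gonen, 2018; Loertscher & Mezzetti, 2021), restricted bids (Chu, 2009), or randomization together with restricted valuations (Segal-Halevi, Hassidim, & Aumann, 2018a, 2018b). For exchange economies, Kovalenkov (2002) obtains generic limit results, and Andreyanov and Sadzik (2021) bound the loss by the price impact of one agent. For general combinatorial exchanges, Parkes, Kalagnanam, and Eso (2001) give up exact IC. Under Bayesian incentives and known independent priors, Bergemann, Cai, Wang, Wu, and Xu (2026) attain half of the optimal gain with additive multidimensional traders.

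We return to the VCG mechanism (Vickrey, 1961; Clarke, 1971; Groves, 1973), which is IC for all valuations and stays so if a fixed fee is subtracted from its objective. Tatur (2005) used a constant fee per trade to control the expected deficit of a double auction under a prior. To exclude a deficit on every profile, a constant fee would have to be half the range of the values. Our fee depends instead on how fragile the allocation is. It rewards a small stock of spare units in each market, so that no single supplier is indispensable.

We assume a public cap on the marginal value of each operation, and we prove the following.

1. **The least fee.** For any feasibility constraint, an explicit *attrition fee* makes VCG budget-balanced. Every other fee that does so is at least as large on every feasible allocation (Theorem 4.2).
2. **A mechanism for multi-minded agents.** For every acyclic network with free disposal there is a deterministic IC, IR and BB mechanism whose gain from trade is at least
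$$\mathrm{OPT}-\sum_g\gamma_g\sqrt{8k\,q_g}.$$
Here $q_g$ is the efficient volume of good $g$, the number $k$ bounds how many units of a good one agent handles, and $\gamma_g$ bounds the damage done by one missing unit of $g$ (Theorem 5.3).
3. **A matching bound.** Every budget-balanced VCG mechanism with a fee can lose $\Omega(\sum_g\gamma_g\sqrt{q_g})$, already in separate double auctions (Theorem 5.4).
4. **Single-minded agents.** The fraction $(l-1)/l$ is attainable in every unit-to-unit network, without caps or disposal (Theorem 5.5).

To our knowledge, the second result is the first deterministic IC, IR and BB mechanism with a sublinear worst-case loss for supply networks, or for combinatorial exchanges, in which all agents may have multi-parameter valuations with complementarities.

The closest technique comes from cost sharing. The Potential Mechanism of Dobzinski and Ovadia (2017) subtracts the potential of Hart and Mas-Colell (1989) from the VCG objective in order to recover a production cost. We take from them the idea of comparing a fee with its average after one agent is removed. In their setting an agent can always be removed, whereas removing a supplier can make an allocation infeasible. The new ingredients are a repair step, which turns their linear recursion into a control problem, the proof of minimality, and the closed-form tariff. The spare units are related to the phantom demand in the padding method of Chu (2009).

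Our multi-minded guarantee is additive, and it needs the caps and free disposal. The lower bound concerns VCG mechanisms with fees, not all deterministic mechanisms.

Section 2 works through a small example. Section 3 gives the model and a sufficient condition for budget balance. Section 4 finds the least fee. Section 5 presents the network mechanisms and the lower bound, and Section 6 lists open questions.

## 2. The Flour Market

Two mills can each supply a sack of flour, and two bakers each want one. It is known that no baker values a sack at more than 12.

On Monday both bakers bid 12 and both mills ask 0. VCG gives each agent his marginal contribution as his utility. Every agent is needed for one trade and so contributes 12. The bakers pay nothing, the mills receive 12 each, and the market loses 24.

The operator now attaches a fee $F(a,b)$ to serving $a$ bakers with $b$ sacks. She imagines the participants walking out one at a time in random order. Whenever flour runs short she must cancel an order, and she books this as a cost of 12. The fee is the expected total cost:

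| Bakers, sacks | Calculation | Fee |
|---|---|---|
| $1,1$ | the mill leaves first with probability $1/2$ | 6 |
| $1,2$ | the baker leaves last with probability $1/3$ | 4 |
| $2,2$ | $\frac12F(1,2)+\frac12\big(12+F(1,1)\big)$ | 11 |

Figure 1: Fees in the flour market. The fee is 0 when no baker is served.

She runs VCG with the objective "gain minus fee". On Monday's bids the three allocations score 6, 8 and 13, so both trades take place. Without one baker the best score is 8. Each baker therefore contributes 5 and pays 7. Without one mill the best score is 6, so each mill contributes 7 and receives 7. The budget is exactly balanced.

On Tuesday only one baker comes, again bidding 12, and each mill asks 1. Buying one sack scores $12-1-6=5$, and buying two scores $12-2-4=6$. The operator buys a spare sack. The baker pays 6 and each mill receives 2.

The fee refers only to the trades that are made. It ignores whatever else the participants could have done, and this is why the method works for multi-minded agents.

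## 3. IC Mechanisms for Multi-Minded Agents

### 3.1 General Model

There are $m$ goods, $n$ agents and a finite set of *operations*. Operation $o$ consumes $\mathrm{in}_g(o)$ units and produces $\mathrm{out}_g(o)$ units of each good $g$. These numbers are non-negative integers, not all zero. Supplying a raw material is an operation without inputs, and final consumption is an operation without outputs.

A *plan* is a multiset of operations that consumes at most $k$ and produces at most $k$ units of each good. We write $b'\le b$ if $b'$ is a sub-multiset of $b$. Each operation has a public *cap* $h(o)\ge0$, and $h(b)$ is the sum of the caps in $b$.

Agent $i$ has a private valuation $v_i$ from plans to $\mathbb R\cup\{-\infty\}$, with $v_i(\emptyset)=0$. Costs are negative values, and $-\infty$ marks a plan that he cannot perform. His utility from plan $b$ and payment $p$ is $v_i(b)-p$.

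**Definition 1.** *A valuation $v$ is* **admissible** *if $v(b')\ge v(b)-h(b-b')$ whenever $b'\le b$.*

Thus cancelling an operation never hurts an agent by more than its cap. Costs may be arbitrarily large. Exclusive bids, non-exclusive bids, setup costs and complementarities are all allowed. Valuations and bids are assumed to be admissible throughout.

An *allocation* $x=(x_1,\dots,x_n)$ assigns a plan to each agent. Its *gain* is $v(x)=\sum_iv_i(x_i)$. The relation $\le$ applies to allocations agent by agent, and $h(x)=\sum_i h(x_i)$. Let $A(x)$ be the set of agents with nonempty plans, and let $x^{-i}$ be $x$ with the plan of agent $i$ emptied.

Let $s_g(x)$ and $d_g(x)$ be the numbers of units of $g$ produced and consumed. The allocation is *feasible* if $s_g(x)\ge d_g(x)$ for all $g$. Unused units are discarded, and their cost counts against the gain. OPT is the largest gain of a feasible allocation.

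Sections 3.2 and 4 use only the fact that the empty allocation $\emptyset$ is feasible. Their results hold for any feasibility constraint with this property.

### 3.2 VCG Mechanisms with a Fee

A *fee* $G$ assigns a number in $\mathbb R\cup\{\infty\}$ to each feasible allocation, with $G(\emptyset)=0$. It is fixed before the bids. Nobody pays it directly; it enters only through the objective.

**The Mechanism $\mathrm{VCG}(G)$**

1. Choose a feasible $x$ that maximizes $v(x)-G(x)$, breaking ties by any fixed rule. Let $P$ be the maximum.
2. Let $P^{-i}$ be the maximum over feasible allocations in which agent $i$ has the empty plan.
3. Output: agent $i$ performs $x_i$ and pays $p_i=P^{-i}-\big(v(x^{-i})-G(x)\big)$.

Figure 2: The VCG mechanism with a fee

**Observation 3.1.** *$\mathrm{VCG}(G)$ is IC and IR, and an agent with the empty plan pays 0. If $G\ge0$, its gain is at least $v(y)-G(y)$ for every feasible $y$.*

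*Proof.* When $x$ is chosen, the utility of agent $i$ is $v(x)-G(x)-P^{-i}$, computed with his true valuation and the bids of the others. The last term does not depend on his bid. A truthful bid therefore maximizes his utility and gives him $P-P^{-i}\ge0$. If $x_i=\emptyset$, then $P=P^{-i}$ and $p_i=0$. Finally, if $G\ge0$ then $v(x)\ge v(x)-G(x)\ge v(y)-G(y)$. □

These allocation rules are the affine maximizers with equal weights (Roberts, 1979). The fee may depend on identities, and infinite fees restrict the range.

One could replace $P^{-i}$ by another function $H_i$ of the other agents' bids, but this cannot help the budget. An agent who values all nonempty plans at $-\infty$ would have utility $P^{-i}-H_i$, so IR forces $H_i\le P^{-i}$.

To establish budget balance, we extend the fee to infeasible allocations.

**Definition 2.** *A real function $\Phi\ge0$ on all allocations, with $\Phi(\emptyset)=0$, is* **safe** *if it has two properties.*

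- **Repair:** *for every $y$ there is a feasible $z\le y$ with $\Phi(z)+h(y-z)\le\Phi(y)$.*
- **Averaging:** *for every feasible $x$, $\ \sum_{i\in A(x)}\big(\Phi(x)-\Phi(x^{-i})\big)\ge0$.*

**Theorem 3.2.** *If $\Phi$ is safe, then $\mathrm{VCG}(\Phi)$ is BB.*

*Proof.* Let $x$ be the chosen allocation and let $i\in A(x)$. Apply Repair to $x^{-i}$, obtaining $z$. This allocation is feasible and gives $i$ the empty plan. By admissibility,
$$P^{-i}\ge v(z)-\Phi(z)\ge v(x^{-i})-h(x^{-i}-z)-\Phi(z)\ge v(x^{-i})-\Phi(x^{-i}).$$
Hence $p_i\ge\Phi(x)-\Phi(x^{-i})$. By Averaging these lower bounds have a non-negative sum, and all other agents pay 0. □

## 4. The Attrition Fee

We now define the fee of Section 2 in general, and show that it is the least possible.

**Definition 3.** *The* **attrition fee** *$F$ is given by $F(\emptyset)=0$ and*
$$
F(y)=\begin{cases}
\dfrac1{|A(y)|}\displaystyle\sum_{i\in A(y)}F(y^{-i}) & \text{if $y\ne\emptyset$ is feasible,}\\[3ex]
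\min\{F(z)+h(y-z):\ z\le y,\ z\text{ feasible}\} & \text{if $y$ is infeasible.}
\end{cases}
$$

Each right-hand side involves only allocations with fewer operations, so $F$ is well defined. It is safe by construction.

The recursion describes a control problem. The agents leave in uniformly random order, and whenever the allocation becomes infeasible an operator cancels operations, paying their caps. Then $F$ is her least expected payment.

If $z$ is feasible and $S\supseteq A(z)$ is nonempty, then
$$\frac1{|S|}\sum_{i\in S}F(z^{-i})=F(z), \tag{1}$$
because $z^{-i}=z$ for $i\notin A(z)$. The next lemma says that the operator gains nothing by cancelling early.

**Lemma 4.1.** *For all allocations $z\le y$, $\ F(y)\le F(z)+h(y-z)$.*

*Proof.* By Repair there is a feasible $z'\le z$ with $F(z')+h(z-z')\le F(z)$. It is therefore enough to treat feasible $z$.

We use induction on the number of operations in $y$. If $y$ is empty or infeasible, the claim follows from the definition. Otherwise, the induction hypothesis and $h\ge0$ give
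$$F(y^{-i})\le F(z^{-i})+h(y-z)\qquad\text{for every } i\in A(y).$$
Average over $i\in A(y)$, and apply (1) to both $y$ and $z$. □

**Theorem 4.2.** *$\mathrm{VCG}(F)$ is IC, IR and BB, and its gain is at least $\mathrm{OPT}-F(x^*)$ for every efficient allocation $x^*$. Conversely, if $G$ is any fee for which $\mathrm{VCG}(G)$ is BB, then $G(x)\ge F(x)$ for every feasible $x$.*

*Proof.* The first part follows from Observation 3.1 and Theorem 3.2.

We prove the converse by induction on the number of operations in $x$. It is clear for $x=\emptyset$. Given a feasible $x\neq\emptyset$, consider the admissible valuations
$$v_i(b)=\begin{cases}h(b)&\text{if } b\le x_i,\\-\infty&\text{otherwise.}\end{cases}$$
Let $z$ be the allocation that $\mathrm{VCG}(G)$ chooses. Its objective is at least that of $\emptyset$, which is 0, so $z\le x$.

*Case $z\ne x$.* Since $z$ was chosen, $h(z)-G(z)\ge h(x)-G(x)$. By the induction hypothesis and Lemma 4.1,
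$$G(x)\ge G(z)+h(x-z)\ge F(z)+h(x-z)\ge F(x).$$

*Case $z=x$.* Fix $i\in A(x)$. Every feasible $w\le x^{-i}$ has fewer operations than $x$. The induction hypothesis and Lemma 4.1 give
$$h(w)-G(w)\le h(w)-F(w)\le h(x^{-i})-F(x^{-i}).$$
The maximum of the left side over such $w$ is $P^{-i}$, and $v(x^{-i})=h(x^{-i})$. Thus $p_i\le G(x)-F(x^{-i})$. The payments of the agents in $A(x)$ have a non-negative sum, so $G(x)$ is at least the average of the numbers $F(x^{-i})$. This average is $F(x)$. □

The following estimate will give our lower bound. For a set $S$ of agents, let $x_S$ keep the plans of $S$ and empty all others.

**Lemma 4.3.** *If $S$ contains each agent independently with probability $1/2$, then $F(x)\ge\mathbb E\,F(x_S)$.*

*Proof.* Let $y$ be any allocation, and let $T\supseteq A(y)$ be nonempty. Take $z$ from the Repair property of $y$. By Lemma 4.1 and (1),
$$\frac1{|T|}\sum_{i\in T}F(y^{-i})\le F(z)+h(y-z)\le F(y).$$
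So when the $n$ agents are deleted from $x$ in random order, the expectation of $F$ never increases. This proves the claim for a uniformly random set of any fixed size. The distribution of $S$ is a mixture of these distributions. □

## 5. The Supply Network Mechanisms

### 5.1 The Market Tariff Mechanism

The attrition fee depends on the whole network. We now construct a safe fee that is a sum of one term per market, where each term depends only on the two quantities traded in that market.

**Definition 4.** *Numbers $\gamma_g\ge0$ are* **damage bounds** *if, for every operation $o$ and every good $g$ that it consumes,*
$$\gamma_g\ \ge\ h(o)+\sum_{g'}\mathrm{out}_{g'}(o)\,\gamma_{g'}.$$

A network is *acyclic* if the goods can be ordered so that the inputs of every operation precede its outputs. Damage bounds then exist, since we can define them from the last good to the first. When operations produce several units, they may grow exponentially with the depth of the network.

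For $\sigma\in\mathbb R$ and $V\ge0$, write $\sigma^+=\max(\sigma,0)$ and put
$$\varphi(\sigma,V)=\sqrt{(\sigma^+)^2+V}+\sqrt V-\sigma .$$
This function is non-negative and non-decreasing in $V$. It is non-increasing and 1-Lipschitz in $\sigma$, with slope exactly $-1$ for $\sigma\le0$. For $\sigma\ge0$ it is at most $2\sqrt V$.

**The Market Tariff Mechanism**

1. Before the bids, the market for good $g$ posts the tariff $\gamma_g\,\varphi\big(s-d,\ k(s+d)\big)$ for producing $s$ units and consuming $d$ units.
2. Let $\Phi(y)$ be the sum of the tariffs at the quantities $s_g(y)$ and $d_g(y)$.
3. Output: the allocation and payments of $\mathrm{VCG}(\Phi)$.

Figure 3: The Market Tariff Mechanism

**Lemma 5.1.** *$\Phi$ has the Repair property.*

*Proof.* If $y$ is feasible, take $z=y$. Otherwise some good $g$ has $s_g-d_g\le-1$. Cancel one operation $o$ of $y$ that consumes $g$. We follow the change in $\Phi$ in three steps.

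First, the second arguments of $\varphi$ can only fall, which does not raise $\Phi$. Second, returning the inputs of $o$ raises some first arguments. That of $g$ rises by at least 1, starting from at most $-1$, so $\Phi$ falls by at least $\gamma_g$. Third, withdrawing the outputs of $o$ raises $\Phi$ by at most $\sum_{g'}\mathrm{out}_{g'}(o)\gamma_{g'}$.

By Definition 4, $\Phi$ has fallen by at least $h(o)$. Repeat until the allocation is feasible. This happens at the latest when it is empty. □

**Lemma 5.2.** *$\Phi$ has the Averaging property.*

*Proof.* Fix a feasible $x$ and a good $g$. We prove the inequality for the tariff of $g$ alone. Suppose that agent $i$ produces $s_i$ and consumes $d_i$ units of $g$, and put
$$a_i=s_i-d_i,\qquad w_i=k(s_i+d_i),\qquad \sigma=\sum_ia_i,\qquad V=\sum_iw_i .$$
Feasibility gives $\sigma\ge0$. Since $s_i,d_i\le k$, we have $a_i^2\le w_i$. If $V=0$ there is nothing to prove, so let $V>0$ and $R=\sqrt{\sigma^2+V}$.

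Removing agent $i$ changes $(\sigma,V)$ to $(\sigma-a_i,V-w_i)$. By $a_i^2\le w_i$ and the concavity of the square root,
$$\sqrt{(\sigma-a_i)^2+V-w_i}\ \le\ \sqrt{R^2-2\sigma a_i}\ \le\ R-\frac{\sigma a_i}{R},
\qquad
\sqrt{V-w_i}\ \le\ \sqrt V-\frac{w_i}{2\sqrt V}.$$
Replacing $\sigma-a_i$ by its positive part only lowers the first square root. Therefore
$$\varphi(\sigma-a_i,V-w_i)-\varphi(\sigma,V)\ \le\ a_i\Big(1-\frac\sigma R\Big)-\frac{w_i}{2\sqrt V}.$$
The sum of the right-hand sides over $i$ is $\sigma(R-\sigma)/R-\sqrt V/2$. This is at most 0, because $\sigma\le R$ and $\sqrt V\le R$ give
$$\frac{\sigma(R-\sigma)}{R}=\frac{\sigma}{R+\sigma}\cdot\frac VR\le\frac{\sqrt V}{2}. \qquad\square$$

We can now state the main theorem on networks.

**Theorem 5.3.** *In any network with damage bounds $\gamma_g$, and in particular in any acyclic network, the Market Tariff Mechanism is deterministic, IC, IR and BB. On every profile of admissible valuations its gain is at least*
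$$\mathrm{OPT}-\sum_g\gamma_g\sqrt{8k\,q_g},$$
*where $q_g$ is the number of units of $g$ produced in an efficient allocation.*

*Proof.* We have $\Phi\ge0$ and $\Phi(\emptyset)=0$, so $\Phi$ is safe by Lemmas 5.1 and 5.2. Observation 3.1 and Theorem 3.2 give IC, IR and BB. An efficient allocation $x^*$ has $d_g\le s_g=q_g$. The tariff of $g$ at $x^*$ is therefore at most $2\gamma_g\sqrt{2kq_g}$. Apply Observation 3.1 with $y=x^*$. □

The bound does not involve the number of bidders. If every good in use has $q_g\ge l$, the loss is at most $\sqrt{8k/l}$ times $\sum_g\gamma_gq_g$, the turnover valued at the damage bounds. This fraction does not depend on the number of markets. If the network is fixed and OPT grows linearly with $n$, the efficiency is $1-O(1/\sqrt n)$.

In two important cases all damage bounds can be taken equal to a single number $h$.

**Assembly networks.** Suppose that every production operation has any number of inputs and one unit of output. Firms have arbitrary monotone costs over their plans, so production has cap 0. Consumers have arbitrary valuations with marginal values at most $h$. Then $\gamma_g=h$ satisfies Definition 4. This case includes every unit-to-unit network, with exclusive and non-exclusive bids across markets.

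**Combinatorial exchanges.** Suppose that each agent has an endowment and an arbitrary monotone valuation, in which one unit adds at most $h$. Buying a unit is an operation with cap $h$, and selling a unit is an operation with cap 0. Again $\gamma_g=h$. An agent may buy some goods while selling others.

### 5.2 A Matching Lower Bound

Consider the exchange just described, with $k=1$. Theorem 5.3 bounds the loss by $\sqrt8\,h\sum_g\sqrt{q_g}$. No other fee improves on this by more than a constant factor.

**Theorem 5.4.** *Let $h>0$, let $q_1,\dots,q_m$ be positive integers, and let $n\ge2\sum_gq_g$. There is a profile with efficient volumes $q_g$ and*
$$\mathrm{OPT}=\frac h5\sum_g\sqrt{q_g}$$
*on which every budget-balanced $\mathrm{VCG}(G)$ makes no trade.*

*Proof.* For each good $g$ take $q_g$ sellers, each with cost $h/2$ for one unit. Take also $q_g$ buyers, each with value $h/2+h/(5\sqrt{q_g})$ for one unit. All other nonempty plans, and all nonempty plans of the remaining agents, have value $-\infty$. The efficient volumes and OPT are as stated.

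Let $z\neq\emptyset$ be a feasible allocation of finite gain. It has $a_g$ buyers and $b_g$ sellers of good $g$, where $a_g\le b_g\le q_g$. We bound its fee from below.

Restoring feasibility to an allocation $y$ requires cancelling at least $(d_g-s_g)^+$ purchases of each good. Hence $F(y)\ge h\sum_g(d_g(y)-s_g(y))^+$. Write $B_r$ and $B'_r$ for independent binomial variables with parameters $r$ and $1/2$. Theorem 4.2 and Lemma 4.3 give
$$G(z)\ge F(z)\ge h\sum_g\mathbb E\big(B_{a_g}-B'_{b_g}\big)^+ .$$

For $b\ge1$, the variable $B_b-B'_b$ is distributed as $B_{2b}-b$. The standard formula for the mean absolute deviation of a binomial variable gives
$$\mathbb E(B_b-B'_b)^+=\frac b2\binom{2b}{b}4^{-b}\ge\frac{\sqrt b}4 .$$
Replacing $B_b$ by $B_a$, where $a\le b$, lowers this expectation by at most $(b-a)/2$. Thus
$$G(z)\ge h\sum_g\Big(\frac{\sqrt{b_g}}4-\frac{b_g-a_g}2\Big).$$
On the other hand,
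$$v(z)=h\sum_g\Big(\frac{a_g}{5\sqrt{q_g}}-\frac{b_g-a_g}2\Big)\le h\sum_g\Big(\frac{\sqrt{b_g}}5-\frac{b_g-a_g}2\Big).$$
Some $b_g$ is positive, so $v(z)-G(z)<0$. The mechanism therefore chooses $\emptyset$. □

Theorem 4.2 also shows that these mechanisms need disposal. Suppose that a double auction must balance exactly. Each departure then forces one cancellation, which costs $h$ with probability $1/2$ and is free otherwise. The attrition fee for $q$ trades is $qh/2$, so every budget-balanced $\mathrm{VCG}(G)$ forgoes all trade when each trade gains less than $h/2$.

### 5.3 Computation and Communication

Suppose that bids are given as lists of plans with their values. The tariff depends only on the vector $(s_g,d_g)_g$, which takes at most $(nk+1)^{2m}$ values. Dynamic programming over the agents finds the best gain for each such vector, and $n+1$ runs give the allocation and all payments. For a fixed number of goods, the number of arithmetic steps, including square roots, is polynomial in $n$, $k$ and the length of the bids.

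On a chain of unit-to-unit markets the computation can be distributed, as in the Symmetric Protocol of Babaioff and Nisan (2004). Let each agent bid in one market, with any admissible valuation for up to $k$ operations. The objective is then a sum of terms, each involving the quantity of one market or the quantities of two adjacent markets.

One pass down the chain and one pass back, each sending $nk+1$ numbers per link, tell every market the best contribution of the rest of the chain as a function of its own quantity. From this it computes $P$, and $P^{-i}$ for each of its own agents. A last pass fixes the quantities.

### 5.4 Single-Minded Agents

For the first challenge of Babaioff and Nisan alone, neither caps nor disposal are needed. The mechanism below is a form of trade reduction, close in spirit to those of Babaioff et al. (2009) and Gonen et al. (2007). We include it because it keeps the guarantee of the chain exactly, whatever the topology.

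Take a directed graph whose nodes are the goods and one extra node $0$. Each arc is a market. Arcs leaving $0$ contain suppliers, arcs entering $0$ contain consumers, and the other arcs contain converters. Each agent belongs to one publicly known market and has a private real value for performing its operation once.

A set of agents is *balanced* if the numbers of its members on the arcs form a circulation. Here OPT is the largest total value of a balanced set. Ties between agents, and between sets, are broken by fixed orders.

**Network Trade Reduction**

1. Find a balanced set $W$ with the largest total bid.
2. In each market $j$ that meets $W$, remove the lowest bidder of $W$, and call his bid $\mu_j$. Let $W'$ be the remaining set.
3. Output: the winners form a balanced subset of $W'$ with the largest total bid. Each winner pays his critical value, the infimum of his winning bids. Losers pay 0.

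Figure 4: Trade reduction for a general network

**Theorem 5.5.** *Network Trade Reduction is IC, IR and BB. If every market that meets $W$ contains at least $l$ members of $W$, its gain is at least $\frac{l-1}{l}\,\mathrm{OPT}$.*

*Proof.* If a member of $W$ raises his bid, $W$ does not change. If he is also a winner, then $W'$ and the set of winners do not change either. The allocation rule is therefore monotone. A monotone rule with critical-value payments is IC and IR (Babaioff & Nisan, 2004, Theorem 3.3).

Suppose that a winner in market $j$ lowers his bid below $\mu_j$. If he stays in the set chosen in step 1, then that set is still $W$, by the first sentence of this proof. He is now its lowest bidder in market $j$ and is removed. So he loses in either case, and every winner in market $j$ pays at least $\mu_j$.

The winners decompose into directed cycles of markets that meet $W$. For each such cycle, deleting from $W$ its lowest bidder in every market of the cycle leaves a balanced set. Since $W$ is optimal, $\sum_j\mu_j\ge0$ along the cycle. Summing over the cycles proves BB.

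Let market $j$ contain $q_j\ge l$ members of $W$. Spread a total weight of $(1-1/l)q_j$ over them, starting from the highest bidder and giving at most 1 to each. This total is at most $q_j-1$, so only members of $W'$ receive weight. Their weighted value is at least $1-1/l$ times the total value of the $q_j$ members.

These weights form a fractional circulation of value at least $(1-1/l)\,\mathrm{OPT}$. The circulation polytope with unit capacities is integral, so step 3 finds a set of at least this value. □

Table 1 compares the mechanisms. All four are deterministic, IC and IR.

| **Mechanism** | **Agents** | **Needs caps** | **BB** | **Bound on the loss** |
|---|---|---|---|---|
| VCG | multi-minded | no | no | 0 |
| VCG with the attrition fee | multi-minded | yes | yes | $F(x^*)$ |
| Market Tariff | multi-minded | yes | yes | $\sum_g\gamma_g\sqrt{8kq_g}$ |
| Network Trade Reduction | single-minded, unit-to-unit | no | yes | $\mathrm{OPT}/l$ |

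Table 1: Supply network auctions

## 6. Discussion and Future Work

We have shown that a fee posted in advance removes the deficit of VCG, and that the least such fee is the value of a control problem under random attrition. Where spare units can absorb departures, this fee grows like the square root of the volume. This gives a deterministic, truthful and budget-balanced mechanism for networks of multi-minded firms, with a vanishing relative loss in large markets.

The main open question is whether a deterministic mechanism outside this family can lose $o(\sqrt q)$ when all firms are multi-minded. Theorem 5.5 shows that the family can be beaten for single-minded agents. We also do not know whether the square-root bound can be kept without caps, or without disposal.

A further question is computational. Our general algorithm is exponential in the number of goods, and the tariff is not convex. It would be useful to have a safe fee of the same order that can be optimized in polynomial time whenever the efficient allocation can be found in polynomial time.
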